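\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\title{\textbf{A short proof of a Liouville theorem for a degenerate elliptic equation}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of G.~Huang's classification of the nonnegative solutions of $yu_{yy}+au_y+\Delta_xu+u^\alpha=0$ in a half space. The weak maximum principle, applied to an explicit function, replaces the moving plane method. One argument covers the subcritical and critical exponents, and the range $a>1$ is enlarged to $a\geq\frac12$.
\end{abstract}

\section{Introduction}

This paper concerns the problem
\begin{equation}\label{main}
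\begin{cases}
yu_{yy}+au_y+\Delta_xu+u^\alpha=0\quad\text{in }\R^{n+1}_+=\R^n\times(0,\infty),\ n\geq1,\\
0\leq u\in C^2(\overline{\R^{n+1}_+}),\quad 1<\alpha\leq\frac{n+2a+2}{n+2a-2}.
\end{cases}
\end{equation}
There is no boundary condition, and no assumption on growth or energy. In the variable $s=2\sqrt y$, the function $U(x,s)=u(x,s^2/4)$ satisfies
\begin{equation}\label{U}
\Delta U+\frac{2a-1}{s}U_s+U^\alpha=0\quad\text{for }s>0,
\end{equation}
where $\Delta$ acts on $(x,s)$. When $2a$ is an integer, this is the equation $\Delta U+U^\alpha=0$ in $\R^{n+2a}$ for functions that are radial in the last $2a$ variables. Its nonnegative solutions were determined by Gidas and Spruck \cite{GS} below the critical exponent, and by Caffarelli, Gidas and Spruck \cite{CGS} at that exponent. Shorter proofs by moving planes or spheres are in \cite{CL,LZ}.

Huang \cite{H} settled \eqref{main} for every real $a>1$. He proves a strong maximum principle and a Hopf lemma on $\{s=0\}$, expands the Kelvin transform of $U$ at infinity, and moves planes. He then adds a variable to recover the missing rotations, and identifies the symmetric solutions by an argument from \cite{CLO}. Huang and Li \cite{HL} treated higher order equations, again by moving planes. Dou, Sun, Wang and Zhu \cite{DSWZ} studied critical solutions of finite energy, for more general weights, by moving spheres and a uniqueness theorem for a singular ODE.

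A second approach goes back to Obata \cite{O} and to \cite{GS}. One forms an auxiliary function $P$ from $U$ and $\nabla U$, and shows by integration that $P$ is constant; see \cite{CFP}, and \cite{CFPe} for weighted manifolds. The difficulty lies at infinity, and in the critical case \cite{CFP} needs extra hypotheses in dimensions above five. For equations without weight, the recent papers \cite{Z,HSW,JS} reach all dimensions by adding a blow-up analysis or a sup--inf Harnack inequality.

We use the same function $P$, but control it pointwise. This needs no symmetry argument, strong maximum principle, Hopf lemma, energy estimate or blow-up. It gives the following statement, which for $a>1$ is \cite[Theorem 1.1]{H}.

\begin{theorem}\label{thm1}
Suppose that $a\geq\frac12$, $n+2a>2$, and $u$ satisfies \eqref{main}.
\begin{itemize}
\item[(1)] If $\alpha<\frac{n+2a+2}{n+2a-2}$, then $u\equiv0$.
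\item[(2)] If $\alpha=\frac{n+2a+2}{n+2a-2}$, then there are $x_0\in\R^n$ and $t\geq0$ such that
$$
u(x,y)=\left(\frac{t\sqrt{(n+2a)(n+2a-2)}}{t^2+4y+|x-x_0|^2}\right)^{\frac{n+2a-2}{2}},
$$
where $t=0$ stands for the zero solution.
\end{itemize}
\end{theorem}

The idea is to pair $P$ with a second function $Q\geq0$ such that $P-Q/R^2$ is a subsolution in the ball of radius $R$. Its maximum over the ball satisfies a Riccati inequality in $R$. This maximum is finite for every $R$, which forces a sharp upper bound for $P$. A comparison with a barrier then shows that $P$ equals this bound everywhere.

\begin{remark}
Several ingredients are known. Lemmas \ref{mp} and \ref{low} are standard comparison arguments, and the sign of the singular drift is used in a similar way in \cite{H}. Identity \eqref{LP} is Obata's, in the form of \cite{CFP}, adapted to the weight. Viewing a subcritical exponent as critical in a larger dimension is customary in the curvature--dimension calculus \cite{BGL}. Obata's argument was carried out on balls by Escobar \cite{E}, and a two-dimensional version of \eqref{LQ} appears as a divergence identity in Cai and Shouman \cite[Section 2]{CS}. To our knowledge, the new part is the use of the maximum principle for $P-Q/R^2$ as $R$ varies, and the resulting proof in Section 3.
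\end{remark}

Section 2 contains two comparison lemmas and one computation. Section 3 proves Theorem \ref{thm1} and extends it to several degenerate variables. Beyond calculus, we use only two textbook facts: interior elliptic regularity and Lebesgue's theorem on monotone functions.

\section{Preliminary Results}

Write $X=(x,s)\in\R^{n+1}$ and $r=|X|$, and set
$$
b=2a-1\geq0,\qquad L=\Delta+\frac bs\,\partial_s,
$$
$$
m=\frac2{\alpha-1},\qquad N=2m+2,\qquad \delta=N-(n+2a)=N-(n+1+b).
$$
Then $\alpha=\frac{N+2}{N-2}$. The hypothesis on $\alpha$ therefore says that $\delta\geq0$, and $\delta=0$ is the critical case.

We call a function \emph{admissible} if it belongs to $C^1(\R^{n+1})$, is even in $s$, and is $C^2$ in $\{s>0\}$. Its $s$-derivative then vanishes on $\{s=0\}$. If $u$ solves \eqref{main}, then $U(x,s)=u(x,s^2/4)$ belongs to $C^2(\R^{n+1})$, is even in $s$, and satisfies $LU=-U^\alpha$. All formulas containing $L$ are understood in $\{s>0\}$.

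\begin{lemma}\label{mp}
Let $\Omega\subset\R^{n+1}$ be a bounded open set meeting $\{s>0\}$, let $K=\overline\Omega\cap\{s\geq0\}$, and let $V$ be a bounded vector field on $K$. Suppose that $f$ is $C^1$ near $K$ and $C^2$ in $\Omega\cap\{s>0\}$, and that
$$
Lf+V\cdot\nabla f\geq0\ \text{ in }\Omega\cap\{s>0\},\qquad f_s\geq0\ \text{ on }\Omega\cap\{s=0\}.
$$
Then $\max_Kf$ is attained on $K\cap\partial\Omega$.
\end{lemma}

\begin{proof}
Take $k>\sup|V|$ and $\epsilon>0$, and put $g=f+\epsilon e^{ks}$. As $b\geq0$, we have $Lg+V\cdot\nabla g>0$ in $\Omega\cap\{s>0\}$. Also $g_s>0$ on $\Omega\cap\{s=0\}$. So $\max_Kg$ is attained in neither of these sets. Let $\epsilon\to0$.
\end{proof}

\begin{lemma}\label{low}
Let $f\geq0$ be admissible, with $Lf\leq0$ and $f\not\equiv0$. Then $f\geq c(1+r)^{-2m}$ in $\R^{n+1}$ for some $c>0$.
\end{lemma}

\begin{proof}
Choose a closed ball $\{|X-Z|\leq\rho\}\subset\{s>0\}$ on which $f>0$, and let $\sigma>0$ be the last coordinate of $Z$. The function $\Gamma=|X-Z|^{-2m}$ satisfies
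$$
\Gamma_s=\frac{2m(\sigma-s)}{|X-Z|^N},\qquad
L\Gamma=\frac{2m}{|X-Z|^N}\Big(\delta+\frac{b\sigma}s\Big)\geq0 .
$$
In particular $\Gamma_s>0$ on $\{s=0\}$. Take $\epsilon>0$ with $\epsilon\Gamma\leq f$ on $\{|X-Z|=\rho\}$. Lemma \ref{mp} gives $\epsilon\Gamma-f\leq\epsilon R^{-2m}$ in $\{\rho\leq|X-Z|\leq R,\ s\geq0\}$. Letting $R\to\infty$, we get $f\geq\epsilon\Gamma$ in the part of $\{s\geq0\}$ outside the ball. Since $f$ is even in $s$ and positive on the ball, the lemma follows.
\end{proof}

From now on $u$ is a solution of \eqref{main} with $u\not\equiv0$. By Lemma \ref{low}, $U$ is positive everywhere, and
\begin{equation}\label{w}
w:=U^{-1/m}\leq C(1+r)^2 .
\end{equation}
A $C^2$ solution of a linear elliptic equation with smooth coefficients and $C^2$ right-hand side is $C^3$ in the interior \cite[Theorem 6.17]{GT}. Hence $U$ and $w$ are $C^3$ in $\{s>0\}$. With $\kappa=\frac1{m(m+1)}=\frac4{N(N-2)}$, the functions
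\begin{equation}\label{PQ}
P=\frac{|\nabla w|^2+\kappa}{2w}>0,\qquad Q=r^2P-2(X\cdot\nabla w-w)
\end{equation}
are therefore admissible. Define
$$
\cL=L+2\frac{\nabla U}U\cdot\nabla=L-(N-2)\frac{\nabla w}w\cdot\nabla .
$$

\begin{lemma}\label{id}
In $\{s>0\}$ we have
\begin{align}
w\,\cL P&=|D^2w-PI|^2+b\Big(\frac{w_s}s-P\Big)^2+\delta P^2\geq0,\label{LP}\\
\cL Q&=r^2\cL P-2\delta P.\label{LQ}
\end{align}
\end{lemma}

\begin{proof}
Substituting $U=w^{-m}$ in $LU=-U^\alpha=-w^{-m-2}$ gives $Lw=NP$. Differentiating this, we get
\begin{equation}\label{comm}
L(w_{x_i})=NP_{x_i},\qquad L(w_s)=NP_s+\frac b{s^2}w_s .
\end{equation}
Apply $L$ to both sides of $wP=\frac12(|\nabla w|^2+\kappa)$. By \eqref{comm},
$$
wLP+2\nabla w\cdot\nabla P+NP^2=|D^2w|^2+b\frac{w_s^2}{s^2}+N\nabla w\cdot\nabla P .
$$
Thus $w\cL P=|D^2w|^2+bw_s^2/s^2-NP^2$. Expanding the squares in \eqref{LP} gives the same expression, because $\Delta w+bw_s/s=NP$ and $n+1+b+\delta=N$.

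Next put $G=X\cdot\nabla w-w$. By \eqref{comm} again,
$$
LG=NX\cdot\nabla P+2Lw-Lw=NX\cdot\nabla P+NP .
$$
Since $\nabla G=D^2w\,X$ and $D^2w\,\nabla w=\nabla(wP)$, we also have
$$
\nabla w\cdot\nabla G=w\,X\cdot\nabla P+P\,X\cdot\nabla w .
$$
Therefore
$$
\cL G=2X\cdot\nabla P+P\Big(N-(N-2)\frac{X\cdot\nabla w}w\Big).
$$
On the other hand $L(r^2)=2(N-\delta)$, so the product rule gives
$$
\cL(r^2P)=r^2\cL P+4X\cdot\nabla P+2P\Big(N-\delta-(N-2)\frac{X\cdot\nabla w}w\Big).
$$
As $Q=r^2P-2G$, this proves \eqref{LQ}.
\end{proof}

\section{The proof of Theorem \ref{thm1}}

Let $u\not\equiv0$, and keep the notation of Section 2. Set
$$
v=\frac{2w}{r^2},\qquad A=\limsup_{|X|\to\infty}v(X).
$$
By \eqref{w}, $0\leq A<\infty$. From \eqref{PQ} and $|\nabla w|^2\geq w_r^2$ we get $2wQ\geq(rw_r-2w)^2$, so $Q\geq0$. In terms of $v$, the definition of $Q$ and this inequality read
\begin{equation}\label{v}
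P-\frac Q{r^2}=v+rv_r,\qquad \frac Q{r^2}\geq\frac{(rv_r)^2}{4v}\qquad(r>0).
\end{equation}

\medskip
\underline{Step 1: $P\leq A$.} Suppose that $\sup P>\lambda>A$ for some $\lambda$. Define
$$
M(R)=\max_{|X|\leq R}\Big(P-\frac Q{R^2}\Big).
$$
This function is finite, and it is nondecreasing because $Q\geq0$. Fix $R_0$ so large that $M(R_0)>\lambda$ and $v\leq\lambda$ for $r\geq R_0$. Let $R\geq R_0$. By Lemma \ref{id},
$$
\cL\Big(P-\frac Q{R^2}\Big)=\Big(1-\frac{r^2}{R^2}\Big)\cL P+\frac{2\delta P}{R^2}\geq0\qquad\text{for }r<R .
$$
The field $\nabla w/w$ is bounded on the ball. By Lemma \ref{mp} and evenness, $M(R)$ is attained at a point $X_R$ with $|X_R|=R$. At this point \eqref{v} gives $rv_r=M(R)-v\geq M(R)-\lambda>0$, and then
$$
\frac{Q(X_R)}{R^2}\geq\frac{(M(R)-\lambda)^2}{4\lambda}.
$$
For $\rho\geq R$ we have $M(\rho)\geq P(X_R)-Q(X_R)/\rho^2$, with equality at $\rho=R$. So wherever $M$ is differentiable,
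$$
M'(R)\geq\frac{2Q(X_R)}{R^3}\geq\frac{(M(R)-\lambda)^2}{2\lambda R}.
$$
By Lebesgue's theorem, a nondecreasing function is differentiable almost everywhere, and the integral of its derivative is at most its increment. Applied to the negative nondecreasing function $-1/(M-\lambda)$, this yields the contradiction
$$
\frac1{M(R_0)-\lambda}\geq\int_{R_0}^\infty\frac{M'(R)\,dR}{(M(R)-\lambda)^2}\geq\int_{R_0}^\infty\frac{dR}{2\lambda R}=\infty .
$$
Hence $P\leq A$. In particular $A>0$.

\medskip
\underline{Step 2: $P\equiv A$.} The function $f=U(A-P)$ is admissible and nonnegative, and
$$
Lf=-U\cL P-(A-P)U^\alpha\leq0 .
$$
Suppose that $f\not\equiv0$. Lemma \ref{low} gives $A-P\geq c\,w^m(1+r)^{-2m}\geq c_1v^m$ for $r\geq1$, with $c_1>0$. By \eqref{v},
$$
(rv)_r\leq P\leq A-c_1v^m\qquad\text{for }r\geq1 .
$$
Choose $\mu\in(0,A)$ so close to $A$ that $A-\mu<c_1\mu^m$, and put $g=r(v-\mu)$. Wherever $r\geq1$ and $g>0$, we have $g_r\leq A-\mu-c_1\mu^m<0$. Following each ray from the unit sphere, we find that $g\leq\max\{0,\max_{r=1}g\}$ for $r\geq1$. Thus $v\leq\mu+C/r$ for $r\geq1$, and so $A\leq\mu$. This contradiction shows that $P\equiv A$.

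\medskip
\underline{Step 3: conclusion.} As $P$ is the positive constant $A$, identity \eqref{LP} gives $\delta=0$ and $D^2w=AI$ in $\{s>0\}$. So a nontrivial solution exists only for the critical exponent, which proves (1).

In the critical case $N=n+2a$. Since $D^2w=AI$, $w_s(x,0)=0$ and $w>0$, there are $x_0\in\R^n$ and $t>0$ such that
$$
w=\frac A2\big(t^2+s^2+|x-x_0|^2\big).
$$
The relation $2Aw=|\nabla w|^2+\kappa$ becomes $A^2t^2=\kappa$, that is, $2/A=t\sqrt{N(N-2)}$. Substituting in $u=w^{-(N-2)/2}$ with $s^2=4y$ gives (2). \qed

\begin{remark}
For $L=\Delta$ one can drop the evenness assumption and work in the whole space, with the usual weak maximum principle in place of Lemma \ref{mp}. The three steps then prove the Liouville theorem of \cite{GS} and the classification of \cite{CGS} in $\R^d$, $d\geq3$.
\end{remark}

The proof also applies to the equation with $\ell$ degenerate variables,
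\begin{equation}\label{multi}
\begin{cases}
\displaystyle\sum_{i=1}^\ell\big(y_iu_{y_iy_i}+a_iu_{y_i}\big)+\Delta_xu+u^\alpha=0\quad\text{in }\R^n\times(0,\infty)^\ell,\\
0\leq u\in C^2(\R^n\times[0,\infty)^\ell),
\end{cases}
\end{equation}
which is considered in \cite[Theorem 3.1]{H} for $a_i>1$.

\begin{theorem}\label{thm2}
Let $a_i\geq\frac12$, $a=\sum_ia_i$, $n+2a>2$ and $1<\alpha\leq\frac{n+2a+2}{n+2a-2}$. Then every solution of \eqref{multi} satisfies the conclusions of Theorem \ref{thm1}, with $y$ replaced by $\sum_iy_i$ on the right-hand side of the formula in (2).
\end{theorem}

\begin{proof}
Put $s_i=2\sqrt{y_i}$, $b_i=2a_i-1$ and $L=\Delta+\sum_i\frac{b_i}{s_i}\partial_{s_i}$. Work in $\R^n\times(0,\infty)^\ell$, with functions that are even in each $s_i$. In Lemma \ref{mp}, assume $f_{s_i}\geq0$ on each face $\{s_i=0\}$ and use $\sum_ie^{ks_i}$ in place of $e^{ks}$. In Lemmas \ref{low} and \ref{id}, each term containing $b$ becomes the corresponding sum over $i$, and $n+\ell+\sum_ib_i+\delta=N$. Steps 1--3 are unchanged, with $s^2=\sum_is_i^2$.
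\end{proof}

\end{document}
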